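# Subcritical $P(\Phi)$ measures exist in infinite volume

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct the Euclidean field theory on $\mathbb R^d$ with kinetic term $(m^2-\Delta)^s$ and a polynomial interaction of arbitrary even degree, at any coupling and in the full subcritical regime. The resulting measures are Euclidean invariant, and we determine their tails to leading exponential order. For $d\le 2$ they are also reflection positive, and for $d=2$ they define Wightman fields that are not generalised free fields.

## 1 Introduction

By the reconstruction theorem of Osterwalder and Schrader [OS75], a relativistic quantum field can be obtained from a Euclidean invariant, reflection positive measure whose moments do not grow too fast. The classical examples $P(\Phi)_2$ and $\Phi^4_3$ (see [Sim74, GJ87]) are subcritical, or super-renormalisable, perturbations of the free field, and each needs only a few counterterms. If the free field is replaced by the generalised free field with covariance $(m^2-\Delta)^{-s}$, then subcritical interactions can diverge up to arbitrarily high orders of perturbation theory. Such models describe critical and multicritical points of long-range ferromagnets; see for instance [BBEL26].

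Stochastic quantisation has recently led to a construction of the *quartic* theory in the full subcritical regime, provided that $s\le1$ [DGR23]. In this article we treat every polynomial that is bounded below, in every dimension.

Fix an even integer $n\ge4$ and a polynomial $P(u)=\sum_{k=1}^n\lambda_ku^k$ with $\lambda_n=\lambda/n>0$. The object to be constructed is formally
$$\exp\Big(-\int_{\mathbb R^d}\tfrac12\phi\,(m^2-\Delta)^s\phi+P(\phi)\,dx\Big)\prod_xd\phi(x).$$
The Gaussian field has scaling dimension $\delta=d/2-s$. Our only assumption is
$$0<\delta<d/n.\tag{1.1}$$
The lower bound says that the covariance has a power singularity. The upper bound is subcriticality.

As a volume cut-off we use the $d$-dimensional sphere $\mathbb S_R$ of radius $R\ge1$. For $\varepsilon,m\in(0,1]$ we set
$$L=m^2-\Delta,\qquad A=L^s(1+\varepsilon^2L)^\sigma,\qquad \sigma=\begin{cases}1-s&\text{if }d\le2,\\(n+1)d&\text{if }d\ge3.\end{cases}$$
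A *bare interaction* is a rotation invariant local functional $V(\phi)=\int(\frac\lambda n\phi^n+\dots)\,dx$, where the dots stand for terms of degree less than $n$. For $d\le2$ the integrand is a Wick ordered polynomial in $\phi$. For $d\ge3$ the lower order terms may contain derivatives. We write $\mu_{\varepsilon,m,R}$ for the probability measure proportional to $e^{-V}$ times the centred Gaussian measure with covariance $A^{-1}$.

The counterterms are fixed in Section 4 by a renormalisation condition: in perturbation theory, the relevant local part of the effective potential at unit scale is $P$.

**Theorem 1.1.** *Assume (1.1). With this choice of bare interactions, there are $c>0$ and $N_0\in\mathbb N$ such that*
$$\int\exp\big(c\,\phi(f)^n\big)\,d\mu_{\varepsilon,m,R}\le2$$
*for all $\varepsilon,m\in(0,1]$, all $R\ge1$ and all smooth $f$ with $\|f\|_{W^{N_0,1}}\le1$.*

The closest earlier result is that of Duch, Gubinelli and Rinaldi [DGR23], which extends [GH21]. For $n=4$, $d\le3$ and $s\le1$ they obtain translation invariant, reflection positive limit points with quartic tails. Their a priori estimate uses the maximum principle, and they leave rotation invariance open. Further a priori bounds for the quartic dynamics in the full subcritical regime are proved in [CMW23, EW24].

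Less is known for higher degrees. Nagoji [Nag23] constructs such measures on the torus within the range $\delta<d/(2n)$, where Wick ordering suffices. Chevyrev and Gubinelli [CG25] prove a priori bounds for general coercive polynomial equations driven by the heat operator, and they list the extension to non-local operators as an open problem. To our knowledge, no infinite volume construction covering (1.1) was available for any $n\ge6$, or for $s>1$.

To state the consequences of Theorem 1.1, fix $o\in\mathbb S_R$ and a smooth radial function $\chi$ that is supported in the unit ball and equals $1$ near the origin. For $f\in\mathcal S(\mathbb R^d)$ set $f_R=(\chi(\cdot/R)f)\circ\exp_o^{-1}$. Through $f\mapsto\phi(f_R)$ we view $\mu_{\varepsilon,m,R}$ as a measure on $\mathcal S'(\mathbb R^d)$. Let $q=n/(n-1)$.

**Theorem 1.2.** *These measures are tight. Let $\nu$ be their limit along any sequence with $\varepsilon\to0$, $R\to\infty$ and $m\to m_0\in[0,1]$. Then the following hold.*

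1. *The measure $\nu$ is Euclidean invariant and satisfies a bound as in Theorem 1.1.*
2. *For every non-zero $f\in C_c^\infty(\mathbb R^d)$,*
$$\lim_{K\to\infty}K^{-n}\log\nu\big(\phi(f)>K\big)=-\frac\lambda n\|f\|_{L^q}^{-n}.$$
3. *Some truncated Schwinger function of order at least $3$ is not identically zero at non-coincident points.*
4. *If $d\le2$, then $\nu$ is reflection positive. If $d=2$, its moments are the Schwinger functions of a Wightman field, with possibly degenerate vacuum, which is not a generalised free field.*

We prove Theorem 1.1 by bounding the mean of the field under the tilted measures $e^{\phi(J)}d\mu$. Deducing exponential integrability from a priori bounds for a tilted measure is a technique of Hairer and Steele [HS22].

Instead of a Langevin dynamic we use the Polchinski process [BBD24], which reveals the field one scale at a time. As in [DFG22, GM24], we compare its drift with a truncated solution of the flow equation [Pol84]. The choice of a length scale according to the size of the field goes back to [MW20]; see also [CG25].

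The new step is an induction over scales for moments of the field *at a single point*, in which the volume never appears. Passing to the next scale costs a constant factor in the size of the field and a constant factor in the order of the moment. The first loss is recovered because the conditional mean of the field approximately solves the classical field equation. The second is affordable because we control higher moments at finer scales.

**Remark 1.3.** The Gaussian measure is reflection positive only if $s\le1$. Under (1.1) this forces either $d\le2$ or $(d,n)=(3,4)$. We do not prove reflection positivity in the latter case, where it is known for the lattice limits of [DGR23].

**Remark 1.4.** We do not claim that $\nu$ is unique or that it clusters. At arbitrary coupling one expects phase transitions.

### Notation and Conventions

Unless stated otherwise, the constants in $\lesssim$ and $\asymp$ depend only on $d$, $s$, $P$ and auxiliary exponents. In particular they do not depend on $\varepsilon$, $m$, $R$, the source $J$, the scale, or the order $p$ of a moment.

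We write $|x-y|$ for the geodesic distance and set $\langle x,y\rangle_\ell=1+|x-y|/\ell$. Derivatives are taken along the rotation fields $R^{-1}(x_i\partial_j-x_j\partial_i)$, which commute with $\Delta$. A product of $|I|$ such fields is denoted by $X^I$.

If $\psi$ ranges over a bounded subset of $\mathcal S(\mathbb R)$ and $\ell\lesssim R$, then the kernel $k$ of $\psi(-\ell^2\Delta)$ satisfies
$$|X^I_xX^{I'}_yk(x,y)|\lesssim\ell^{-d-|I|-|I'|}\langle x,y\rangle_\ell^{-b}\qquad\text{for every }b.\tag{1.2}$$
This is classical for the heat kernel and is proved in [GM09, Section 4] when $\psi(0)=0$. Uniformity in $R$ follows by scaling. By the spectral gap, the heat kernel satisfies (1.2) for all $\ell>0$ as soon as $|I|+|I'|\ge1$.

For a random function $u$ we write $\|u\|_p=\sup_x(\mathbb E|u(x)|^p)^{1/p}$. Operators with bounded $L^\infty\to L^\infty$ kernel norm are bounded for this norm, by Minkowski's inequality.

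### 1.1 Article Structure

Section 2 states three auxiliary results and deduces Theorem 1.1 from them. Section 3 proves Theorem 1.2. The auxiliary results are proved afterwards: the perturbative bounds in Section 4, the estimate for the classical field equation in Section 5, and the existence of the cut-off measures in Appendix A.

## 2 Proof of Theorem 1.1

We fix $\varepsilon,m,R$ and drop them from the notation. Taking Laplace transforms shows that $A^{-1}=\int_0^\infty e^{-\tau L}dw(\tau)$, where
$$w(\tau)=\frac1{\Gamma(s+1)\Gamma(\sigma)}\int_0^\infty(\tau-\varepsilon^2t)_+^s\,t^{\sigma-1}e^{-t}dt\asymp\tau^s(1\wedge\tau/\varepsilon^2)^\sigma.$$
For $r>0$ define the length $\ell_r$ by $w(\ell_r^2)=r^{2s}$. Then $\ell_r\asymp r$ for $r\ge\varepsilon$, and
$$r\lesssim\ell_r,\qquad\rho/r\lesssim\ell_\rho/\ell_r\lesssim(\rho/r)^{s/(s+\sigma)}\quad\text{for }\rho\le r.\tag{2.1}$$
We decompose the covariance by setting
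$$K_r=2s\,r^{2s}e^{-\ell_r^2L},\qquad G_r=\int_0^rK_\rho\frac{d\rho}\rho,\qquad\text{so that }G_\infty=A^{-1}.$$

For $r\le1$ and $b\ge d+1$ let
$$\|f\|_{x,r,b}=\max_{|I|\le d}\sup_y\ell_r^{|I|}|X^If(y)|\langle x,y\rangle_{\ell_r}^{-b},$$
where we omit $b$ if $b=d+1$. Fix an integer $N>2(d+s+\sigma)$. For a function $f$, a random function $u$ and a random distribution $Y$ we set
$$|f|_r=\int\|f\|_{x,r}dx,\qquad|f|_{r,\infty}=\max_{|I|\le N}\ell_r^{|I|}\|X^If\|_{L^\infty},$$
$$[u]_{r,p}=\sup_x\big\|\,\|u\|_{x,r}\big\|_p,\qquad\|Y\|^*_{r,p}=\sup_{|f|_r\le1}\|Y(f)\|_p.$$
The first three quantities increase with $r$, and the last one decreases. The embedding $W^{d,1}\subset L^\infty$ on balls of radius $\ell_r$ gives
$$[u]_{r,p}\lesssim\max_{|I|\le2d}\ell_r^{|I|}\|X^Iu\|_p,\qquad\|f\|_{L^1}\le|f|_r\lesssim\max_{|I|\le2d}\ell_r^{|I|}\|X^If\|_{L^1}.\tag{2.2}$$
Testing $Y$ against the kernel of $e^{\ell_r^2\Delta/2}$ and using (1.2), we also get
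$$\|X^Ie^{\ell^2\Delta}Y\|_p\lesssim\ell^{-|I|}\|Y\|^*_{r,p}\qquad\text{for all }\ell\ge\ell_r.\tag{2.3}$$

Next we choose exponents. Let $\alpha=2s/(n-2)$. Subcriticality gives $\delta<d/n<\alpha$, and hence $(2s+\delta)/(n-1)<\alpha$. Fix $\beta$ strictly between these last two numbers, and then $\kappa>0$ such that
$$2s-(n-2)\beta\ge4\kappa,\qquad(n-1)\beta-2s-\delta\ge4\kappa.$$
In particular $\beta-\delta\ge8\kappa$ and $d-n\delta>4\kappa$. At scale $r$ we will allow fields of size $h_r=r^{-\beta}$ and control moments of order $p_r=r^{-2\kappa}$. For $r\le1$,
$$r^{2s}h_r^{n-2}\le r^{4\kappa},\qquad\sqrt{p_r}\,r^{-\delta}\le r^{2s+3\kappa}h_r^{n-1}.\tag{2.4}$$

Choose $\gamma\in(d-n\delta-\kappa,\,d-n\delta)$ such that none of the numbers $\omega_{jk}=j\gamma+k\delta-d$ with $j,k\ge1$ is an integer. Let $k_j=(n-2)j+2$. Then
$$\omega_{jk}+(n-k)\beta=(j-1)\big(2s-(n-2)\beta\big)+(k_j-k)(\beta-\delta)-j(d-n\delta-\gamma).$$
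Consequently
$$r^{\omega_{jk}}h_r^k\le r^{j\kappa}h_r^n\qquad\text{for }k\le k_j,\ (j,k)\ne(1,n).\tag{2.5}$$
Finally fix an integer $j_*$ with $j_*\kappa\ge1+(n-1)\beta$, and set $k_*=k_{2j_*}$, $Q=4k_*(j_*+1)$ and $\Lambda=Q^{1/(2\kappa)}$.

Our first auxiliary result is purely perturbative. We write $\Delta_KU=\operatorname{Tr}(KD^2U)$.

**Proposition 2.1.** *For $r\in(0,1]$ there are polynomial functionals*
$$U_r=\sum_{j\le j_*}\sum_{k\le k_j}U_r^{jk},\qquad H_r=\sum_{j_*<j\le2j_*}\sum_{k\le k_j}H_r^{jk}$$
*with $U_r^{1n}(\phi)=\frac\lambda n\int\phi^n$, which satisfy, up to terms independent of $\phi$,*
$$r\partial_rU_r=\tfrac12\Delta_{K_r}U_r-\tfrac12\langle DU_r,K_rDU_r\rangle+H_r.\tag{2.6}$$
*Each $U_r^{jk}$ and each $H_r^{jk}$ has the form $\int T_x(\phi,\dots,\phi)\,dx$, where $T_x$ is $k$-linear and*
$$|T_x(f_1,\dots,f_k)|\lesssim r^{\omega_{jk}}\prod_i\|f_i\|_{x,r}.$$

Fix a smooth source $J$. Under $\mathbb P_0$, let $(\phi_r)_{r\ge0}$ be the Gaussian process with independent increments such that $\phi_r$ has mean $A^{-1}J$ and covariance $A^{-1}-G_r$. Time runs from $r=\infty$ down to $r=0$. We write $\mathcal F_r=\sigma(\phi_\rho:\rho\ge r)$ and $\phi=\phi_0$.

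**Lemma 2.2.** *There is a bare interaction $V$, independent of $J$, such that $e^{-V(\phi)}\in L^p(\mathbb P_0)$ for all $p<\infty$, and such that $DU_r(\phi_r)f\to DV(\phi)f$ in $L^2(\mathbb P_0)$ as $r\to0$ for every smooth $f$. The $L^2(\mathbb P_0)$ norms of $DU_r(\phi_r)f$ and $DV(\phi)f$ are at most $Cr^{-\kappa}|f|_r$, where $C$ may depend on $\varepsilon,m,R,J$.*

This $V$ is the bare interaction of Theorem 1.1. The third auxiliary result replaces the maximum principle.

**Proposition 2.3.** *Let $v$ and $F$ be smooth random functions whose $C^k$ norms have finite moments of all orders. Suppose that $v(F-Av)\ge2^{2-n}\lambda v^n$ pointwise. Let $\mathcal M_\rho$ denote averaging over balls of radius $\ell_\rho$. Then for $\rho\le1$ and $p\ge1$,*
$$\|(\mathcal M_\rho v^n)^{1/n}\|_{np}\lesssim\rho^{-\alpha}+\|F\|_{2p}^{1/(n-1)}.$$
*Moreover, $\|Ag\|_{L^\infty}\lesssim\|g\|_{C^{2N}}$ for every smooth $g$.*

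From now on, expectations and norms refer to the probability measure $\mathbb P\propto e^{-V(\phi)}\mathbb P_0$. Under $\mathbb P$ the law of $\phi$ is proportional to $e^{\phi(J)}d\mu$. By Cauchy–Schwarz and hypercontractivity, a polynomial $Z$ of degree $k$ in the Gaussian process satisfies
$$\|Z\|_p\le C_{k,\varepsilon,m,R,J}\;p^{k/2}\|Z\|_{L^2(\mathbb P_0)}.\tag{2.7}$$

Consider the martingale $Y_r=\mathbb E[DV(\phi)\mid\mathcal F_r]$. The Clark–Ocone formula for $e^{-V(\phi)}$ and Girsanov's theorem give
$$\phi_r=A^{-1}J+W_r-\int_r^\infty K_\rho Y_\rho\frac{d\rho}\rho,\tag{2.8}$$
where, under $\mathbb P$, the process $W$ is a centred Gaussian martingale and $W_r$ has covariance $A^{-1}-G_r$. Compare [BBD24, Section 4]. In particular,
$$u_r:=\mathbb E[\phi\mid\mathcal F_r]=\phi_r-G_rY_r.$$

Under $\mathbb P_0$, the field $\Xi_r=G_r^{-1}(\phi-\phi_r)-A\phi+J$ is centred Gaussian with covariance $G_r^{-1}-A$, and it is uncorrelated with $\phi$. It is therefore independent of $\phi$ and has the same law under $\mathbb P$. Conditioning on $\mathcal F_r$ gives the exact equation
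$$Au_r+Y_r=J-\mathbb E[\Xi_r\mid\mathcal F_r].\tag{2.9}$$

**Definition 2.4.** *A scale $r\le1$ is good if*
$$|J|_{r,\infty}\le h_r^{n-1},\qquad\|\phi_r\|_{p_r}\le h_r,\qquad\|Y_r\|^*_{r,p_r}\le h_r^{n-1}.$$

We first show that these bounds survive one step, up to constants.

**Lemma 2.5.** *Let $r\le1$ and suppose that $r/\Lambda$ is good. Put $h=h_r$ and $p=Qp_r$. Then $[\phi_r]_{r,p}\lesssim h$ and $\|Y_r\|^*_{r,p}\lesssim h^{n-1}$. If $\rho\ge r$ and $\theta:=\rho^{2s}h^{n-2}\le1$, then also*
$$\|\phi_r(x)-\phi_r(y)\|_p\lesssim\theta^{1/N}h\,\langle x,y\rangle_{\ell_\rho}.\tag{2.10}$$

*Proof.* Let $r'=r/\Lambda$, so that $p_{r'}=p$ and $h_{r'}\asymp h$. For $t\ge r'$ we have $Y_t=\mathbb E[Y_{r'}\mid\mathcal F_t]$. This gives the bound on $Y_r$, and together with (2.3) it gives
$$\|X^IK_t(J-Y_t)\|_p\lesssim t^{2s}\ell_t^{-|I|}h^{n-1}.$$
By (2.8),
$$\tilde\phi_\rho:=\phi_\rho-G_\rho J=W_\rho+\int_\rho^\infty K_t(J-Y_t)\frac{dt}t.$$

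Note that $\rho\le1$ and $t^{2s}\ell_t^{-d}\lesssim t^{-2\delta}$. Hence, for $|I|=N$, the pointwise variances of $W_\rho-W_{r'}$ and of $\ell_\rho^NX^IW_\rho$ are $\lesssim r^{-2\delta}$. By (2.4), their $\|\cdot\|_p$ norms are $\lesssim\theta h$. Since $N>2(s+\sigma)$, (2.1) gives $\int_\rho^\infty t^{2s}\ell_t^{-N}dt/t\lesssim\rho^{2s}\ell_\rho^{-N}$. Using also $\|G_{r'}J\|_{L^\infty}\lesssim r^{2s}h^{n-1}$, we obtain
$$\|\tilde\phi_\rho-\phi_{r'}\|_p\lesssim\theta h,\qquad\ell_\rho^N\|X^I\tilde\phi_\rho\|_p\lesssim\theta h\quad\text{for }|I|=N.$$

Let $M_i=\max_{|I|=i}\|X^I\tilde\phi_\rho\|_p$, so that $M_0\lesssim h$. Landau's inequality along the flows of the rotation fields gives $M_i^2\le4M_{i-1}M_{i+1}$. It follows that $\ell_\rho^iM_i\lesssim\theta^{i/N}h$ for $i\le N$.

Taking $\rho=r$ and applying (2.2) to $\phi_r=\tilde\phi_r+G_rJ$ bounds $[\phi_r]_{r,p}$. For general $\rho$ we have $\|\phi_r-\tilde\phi_\rho\|_p\lesssim\theta h$, and (2.10) follows from the bound on $M_1$. ∎

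The next lemma shows that the effective force is close to the classical one.

**Lemma 2.6.** *Let $r\le1$ and suppose that all scales up to $r/\Lambda$ are good. Then*
$$\|Y_r-\lambda\phi_r^{n-1}\|^*_{r,2p_r}\lesssim r^\kappa h_r^{n-1}.$$

*Proof.* Put $p=2p_r$ and $\mathcal R_\rho=Y_\rho-DU_\rho(\phi_\rho)$. Lemma 2.5 applies at every $\rho\le r$, with an exponent at least $Qp_r$. By Proposition 2.1, (2.5) and the choice of $j_*$,
$$\|DU_\rho(\phi_\rho)-\lambda\phi_\rho^{n-1}\|^*_{\rho,2p}\lesssim\rho^\kappa h_\rho^{n-1},\qquad\|\mathcal R_\rho\|^*_{\rho,2p}\lesssim h_\rho^{n-1},\qquad\|DH_\rho(\phi_\rho)\|^*_{\rho,p}\lesssim\rho.\tag{2.11}$$
It is therefore enough to show that $\|\mathcal R_r\|^*_{r,p}\lesssim1$.

Itô's formula, (2.6) and (2.8) give, for $0<t'<t\le r$,
$$\mathcal R_t(f)=\mathbb E\Big[\mathcal R_{t'}(f)-\int_{t'}^t\Big(D^2U_\rho(\phi_\rho)(K_\rho\mathcal R_\rho,f)+DH_\rho(\phi_\rho)f\Big)\frac{d\rho}\rho\,\Big|\,\mathcal F_t\Big].$$
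By martingale convergence, Lemma 2.2 and (2.7), we have $\mathcal R_{t'}(f)\to0$ in $L^p$ as $t'\to0$.

Set $\Theta_x=(1+\|\phi_\rho\|_{x,\rho}/h_\rho)^{k_*}$ and $Z_x=\rho^{-2s}\|K_\rho\mathcal R_\rho\|_{x,\rho}$. By (2.4) and (2.5),
$$|D^2U_\rho(\phi_\rho)(K_\rho\mathcal R_\rho,f)|\lesssim\rho^{4\kappa}\int\|f\|_{x,\rho}\Theta_xZ_x\,dx.$$
By (2.2) and (2.3), $\|Z_x\|_{p'}\lesssim\|\mathcal R_\rho\|^*_{\rho,p'}$ for every $p'\ge1$. The choice of $Q$ ensures that $\|\Theta_x^{j_*+1}\|_{2p}\lesssim1$. We now use the elementary inequality $\Theta_x\le\rho^{-\kappa}+\rho^{j_*\kappa}\Theta_x^{j_*+1}$, and apply Cauchy–Schwarz and (2.11) to its second term. This gives
$$\|\Theta_xZ_x\|_p\lesssim\rho^{-\kappa}\|\mathcal R_\rho\|^*_{\rho,p}+\rho^{j_*\kappa}h_\rho^{n-1}.$$

Since $|f|_\rho\le|f|_t$, we arrive at
$$\|\mathcal R_t\|^*_{t,p}\lesssim\int_0^t\big(\rho^{3\kappa}\|\mathcal R_\rho\|^*_{\rho,p}+\rho\big)\frac{d\rho}\rho\qquad\text{for }t\le r.$$
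The integral is finite by Lemma 2.2 and (2.7). Gronwall's inequality then yields $\|\mathcal R_r\|^*_{r,p}\lesssim r$, with a uniform constant. ∎

We can now recover the constants lost in Lemma 2.5. The function $g$ below is zero in this section, and will be needed for the exact tails.

**Proposition 2.7.** *For every $\eta>0$ there is $\eta'>0$, independent of $\varepsilon,m,R,J$, with the following property. Let $r\le\eta'$ and suppose that all scales up to $r/\Lambda$ are good. Let $g$ be a smooth deterministic function with*
$$\|\nabla g\|_{L^\infty}\le h_r|\log r|,\qquad\|e^{\ell_r^2\Delta}J-Ag-\lambda g^{n-1}\|_{L^\infty}\le\eta'h_r^{n-1}.$$
*Then $\|\phi_r-g\|_{np_r}\le\eta h_r$.*

*Proof.* Write $h=h_r$, $p=p_r$, $S=e^{\ell_r^2\Delta}$ and $u=Su_r=S\phi_r-G_rSY_r$. The symbol $o(\cdot)$ refers to $r\to0$ and is uniform in $\varepsilon,m,R,J,g$.

By Lemma 2.5, using (2.10) with $\rho=r$, and by (2.3) and (2.4),
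$$\|u-\phi_r\|_{Qp}=o(h),\qquad\|S(\phi_r^{n-1})-\phi_r^{n-1}\|_{2p}=o(h^{n-1}).$$
Together with Lemma 2.6, this gives $\|SY_r-\lambda u^{n-1}\|_{2p}=o(h^{n-1})$.

On the eigenspace where $L=z$ we have
$$G_r\ge e^{-1}w\big(\ell_r^2/(1+\ell_r^2z)\big)\gtrsim r^{2s}(1+\ell_r^2z)^{-s-\sigma}.$$
Thus $S^2G_r^{-1}\lesssim r^{-2s}S$ as operators, and $S\Xi_r$ has pointwise variance $\lesssim r^{-2s}\ell_r^{-d}\lesssim r^{-4s-2\delta}$. By (2.4), $\|S\Xi_r\|_{2p}=o(h^{n-1})$.

Applying $S$ to (2.9), we find that $v=u-g$ solves
$$Av+\lambda(u^{n-1}-g^{n-1})=F,\qquad\|F\|_{2p}\le(\eta'+o(1))h^{n-1}.$$
Since $(u-g)(u^{n-1}-g^{n-1})\ge2^{2-n}v^n$, Proposition 2.3 applies.

Fix $\theta\in(0,1)$ and $M\ge1$, and define $\rho$ by $\rho^{2s}h^{n-2}=\theta$. For small $r$ we have $r\le\rho\le M\rho\le1$, and $\ell_\rho|\log r|=o(1)$. We compare $(\phi_r-g)(x)$ with the average of $v$ over $B(x,\ell_\rho)$, using (2.10). By Hölder's inequality and (2.1), that average is bounded by a multiple of $M^{d/n}(\mathcal M_{M\rho}v^n)^{1/n}(x)$. Since $\rho^{-\alpha}=\theta^{-1/(n-2)}h$, Proposition 2.3 gives
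$$h^{-1}\|\phi_r-g\|_{np}\lesssim\theta^{1/N}+M^{d/n-\alpha}\theta^{-1/(n-2)}+M^{d/n}(\eta'+o(1))^{1/(n-1)}+o(1).$$
Recall that $d/n<\alpha$. We conclude by choosing first $\theta$ small, then $M$ large, and finally $\eta'$ small. ∎

**Corollary 2.8.** *There is $\eta_0>0$, independent of $\varepsilon,m,R,J$, such that the following holds. If $r\le\eta_0$ and $|J|_{r,\infty}\le\eta_0h_r^{n-1}$, then all scales up to $r$ are good, and*
$$|\mathbb E\phi(f)-\mathbb E\phi_r(f)|\lesssim r^{4\kappa}h_r|f|_r,\qquad\Big|\log\int e^{\phi(J)}d\mu\Big|\lesssim h_r|J|_r.\tag{2.12}$$

*Proof.* The hypothesis on $J$ is inherited by all $\rho\le r$. By Lemma 2.2 and (2.7), with constants that depend on $\varepsilon,m,R,J$,
$$\|\phi_\rho\|_{p_\rho}=O(\rho^{-\delta-\kappa}),\qquad\|Y_\rho\|^*_{\rho,p_\rho}=O(\rho^{-n\kappa}).$$
Since $\beta\ge\delta+8\kappa$, all sufficiently small scales are good.

Suppose that $\rho\le r$ and that all scales up to $\rho/\Lambda$ are good. Choose $\eta\le1$ with $\lambda\eta^{n-1}\le\frac12$. If $\eta_0$ is small, Proposition 2.7 with $g=0$ gives $\|\phi_\rho\|_{np_\rho}\le\eta h_\rho$. Lemma 2.6 then gives $\|Y_\rho\|^*_{\rho,p_\rho}\le h_\rho^{n-1}$, so $\rho$ is good. Finitely many such steps reach $r$.

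We have $\mathbb E\phi(f)-\mathbb E\phi_r(f)=-\mathbb EY_r(G_rf)$, and $|G_rf|_r\lesssim r^{2s}|f|_r$ by (1.2). This proves the first bound in (2.12), and hence $|\mathbb E\phi(f)|\lesssim h_r|f|_r$.

The same holds with the source $tJ$ for $t\in[0,1]$. The mean of $\phi(J)$ with that source is $\frac d{dt}\log\int e^{t\phi(J)}d\mu$, so integration in $t$ gives the second bound. ∎

*Proof of Theorem 1.1.* Let $N_0=N+d$ and $\|f\|_{W^{N_0,1}}\le1$. Then $|f|_r+|f|_{r,\infty}\lesssim1$ for all $r\le1$. Apply (2.12) to $J=tf$, with $r$ chosen so that $h_r^{n-1}$ is a large fixed multiple of $1+|t|$. We obtain
$$\log\int e^{t\phi(f)}d\mu\lesssim|t|+|t|^q.$$
By Markov's inequality, there is a uniform $c'>0$ such that $\mu(|\phi(f)|>K)\lesssim e^{-c'K^n}$. The claim follows for $c$ sufficiently small. ∎

## 3 The Infinite Volume Limit

*Proof of Theorem 1.2.* We have $\|f_R\|_{W^{N_0,1}}\lesssim\|f\|_{W^{N_0,1}(\mathbb R^d)}$ uniformly in $R$. Theorem 1.1 therefore gives tightness. It also shows that moments and Laplace transforms converge along the chosen sequence, and that $\nu$ satisfies the same kind of bound.

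*Euclidean invariance.* We argue as in [DDJ25], where large spheres are used for $P(\Phi)_2$. Invariance under $O(d)$ holds before the limit. For $a\in\mathbb R^d$, let $O_R$ be the rotation of $\mathbb S_R$ in the plane of $o$ and $a$ that sends $o$ to $\exp_oa$. The maps $\exp_o^{-1}\circ\,O_R\circ\exp_o$ converge to the translation by $a$, locally uniformly with all derivatives. Thus, for $f\in C_c^\infty$,
$$\|f_R\circ O_R-(f(\cdot+a))_R\|_{W^{N_0,1}}\to0.$$
Since $\mu$ is invariant under $O_R$, Theorem 1.1 shows that $\nu$ is translation invariant.

*Tails.* Fix $f\in C_c^\infty$ and let $J=tf_R$. Define $r$ by $h_r^{n-1}=Bt$, where $B=B(f)\ge1$ is so large that Corollary 2.8 applies for all large $t$.

Given $\eta\in(0,1)$, take $\eta'\le\eta$ as in Proposition 2.7. Choose $g_0\in C_c^\infty(\mathbb R^d)$ with $\|f-\lambda g_0^{n-1}\|_{L^\infty}\le\eta'/2$, and let $g=t^{1/(n-1)}(g_0)_R$. Take $R$ so large that $\chi(\cdot/R)=1$ on the supports of $f$ and $g_0$. As $t\to\infty$,
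$$\|e^{\ell_r^2\Delta}J-J\|_{L^\infty}=o(t),\qquad\|Ag\|_{L^\infty}+\|\nabla g\|_{L^\infty}=O(t^{1/(n-1)}),$$
uniformly in $\varepsilon,m,R$. Hence Proposition 2.7 applies for all $t$ beyond a uniform threshold. Together with (2.12) it gives
$$t^{-1/(n-1)}\frac d{dt}\log\int e^{t\phi(f_R)}d\mu=\lambda^{1-q}\int|f_R|^q+O_f(\eta^{1/(n-1)}).$$
We integrate in $t$, pass to the limit $\nu$, and let first $t\to\infty$ and then $\eta\to0$. The result is
$$\lim_{t\to\infty}t^{-q}\log\int e^{t\phi(f)}d\nu=q^{-1}\lambda^{1-q}\|f\|_{L^q}^q.$$
The same holds for $-f$. The Gärtner–Ellis theorem, applied to $\phi(f)/K$ at speed $K^n$, now gives the second claim.

*Non-coincident points.* Fix a non-zero $f\in C_c^\infty$. Using a smooth partition of unity at a small scale $r$, write $f=\sum_{z\in r\mathbb Z^d}f_z$, where $f_z$ is supported in the cube of side $2r$ centred at $z$. For $\varepsilon\le r$ we have $|(f_z)_R|_{r,\infty}\lesssim_f1$ and $|(f_z)_R|_r\lesssim_fr^d$.

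Apply (2.12) with $J$ a small multiple of $\pm h_r^{n-1}(f_z)_R$. The right-hand side is of order $r^dh_r^n$, which is at least $1$ because $\beta>(d-\delta)/(n-1)>d/n$. We conclude that
$$\|\phi(f_z)\|_{L^p(\nu)}\lesssim_{f,p}r^{d-\beta}.\tag{3.1}$$

Write $z\sim z'$ if $|z-z'|_\infty\le2r$. We claim that the $k$-th cumulant of $\phi(f)$ is the limit as $r\to0$ of
$$\sum_{z_1,\dots,z_k}\ \prod_{i<j}(1-\mathbf 1_{z_i\sim z_j})\ \operatorname{Cum}\big(\phi(f_{z_1}),\dots,\phi(f_{z_k})\big).$$
To see this, write the joint cumulant as a linear combination of expectations of products, using independent copies of $\phi$. Expand $\prod_{i<j}$ as a sum over graphs on $\{1,\dots,k\}$. The empty graph gives the cumulant of $\phi(f)$.

For any other graph, the sum over the $z_i$ factorises inside the expectation over the connected components. An isolated vertex contributes a copy of $\phi(f)$. A component with at least two vertices contributes $O(r^{-d})$ terms, so by (3.1) it is $O(r^{d-2\beta})$ in every $L^p$. This tends to zero because $\beta<\alpha\le s<d/2$, which proves the claim.

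If all truncated Schwinger functions of order at least $3$ vanished at non-coincident points, then $\phi(f)$ would be Gaussian or constant. This contradicts the tail asymptotics.

*Reflection positivity.* Let $d\le2$, so that $s<1$ and $\sigma=1-s$. Feynman's parameter formula gives
$$A^{-1}=\varepsilon^{-2\sigma}\frac{\sin\pi s}\pi\int_0^1(1-t)^{s-1}t^{-s}\,(L+t\varepsilon^{-2})^{-1}dt.\tag{3.2}$$
Each covariance $(L+t\varepsilon^{-2})^{-1}$ is reflection positive across every equator [Dim04]. Hence so are $A^{-1}$ and its Gaussian measure. The Wick polynomial $V$ is the sum of a function of the field in one hemisphere and of its reflection. Thus $\mu$ is reflection positive, and the property passes to $\nu$.

Finally, by Theorem 1.1 and Hölder's inequality, the moments of $\nu$ satisfy
$$|S_k(f_1\otimes\dots\otimes f_k)|\le C^kk!\prod_i\|f_i\|_{W^{N_0,1}}.$$
By [OS75], symmetric, Euclidean invariant and reflection positive Schwinger functions with such a bound come from a theory satisfying all Wightman axioms except possibly uniqueness of the vacuum. By the third claim, the field is not a generalised free field. ∎

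## 4 The Truncated Flow Equation

In this section we prove Proposition 2.1 by Polchinski's induction [Pol84], in a form adapted to the sphere.

A *vertex* of degree $k$ is a family $T=(T_x)_{x\in\mathbb S_R}$ of bounded symmetric $k$-linear forms on $C^d(\mathbb S_R)$ that is covariant under $O(d+1)$. It defines the functional $T(\phi)=\int T_x(\phi,\dots,\phi)\,dx$. We write $\|T\|_{r,b}$ for the norm of $T_x$ with respect to $\|\cdot\|_{x,r,b}$. This norm decreases with $r$.

**Lemma 4.1.** *Let $T,T'$ be vertices of degrees $k,k'$. Then $\Delta_{K_r}T$ and $\langle DT,K_rDT'\rangle$ are given by vertices, and for $b'=k'b+d+1$,*
$$\|\Delta_{K_r}T\|_{r,b}\lesssim r^{2s}\ell_r^{-d}\|T\|_{r,b},\qquad\|\langle DT,K_rDT'\rangle\|_{r,b}\lesssim r^{2s}\|T\|_{r,b'}\|T'\|_{r,b'}.$$

*Proof.* The first vertex is $k(k-1)\,\mathbb E\,T_x(\xi,\xi,\dots)$, where $\xi$ is a centred Gaussian field with covariance $K_r$. By (1.2) and (2.2), $\mathbb E\|\xi\|^2_{x,r,b}\lesssim r^{2s}\ell_r^{-d}$.

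The second vertex is the symmetrisation of $kk'\,T_x(g,f_2,\dots,f_k)$, where
$$g(z)=\int T'_y\big(K_r(z,\cdot),f'_2,\dots,f'_{k'}\big)\,dy.$$
With $\ell=\ell_r$, we have
$$\ell^{|I|}\|X^I_zK_r(z,\cdot)\|_{y,r,b'}\lesssim r^{2s}\ell^{-d}\langle y,z\rangle_\ell^{-b'},\qquad\|f'_i\|_{y,r,b'}\le\langle x,z\rangle_\ell^b\langle y,z\rangle_\ell^b\|f'_i\|_{x,r,b}.$$
Integrating over $y$ gives $\|g\|_{x,r,b'}\lesssim r^{2s}\|T'\|_{r,b'}\prod_i\|f'_i\|_{x,r,b}$, as required. ∎

We now extract local parts. Let $\pi_x^0f$ be the constant function $f(x)$. For $1\le i<d$, let $\pi_x^if$ be the term of order $i$ in the Taylor expansion of $f$ in normal coordinates at $x$, multiplied by a fixed radial cut-off that equals $1$ on $B(x,\frac12)$ and is supported in $B(x,1)$. Define
$$T_x^{(i)}(f_1,\dots,f_k)=\sum_{i_1+\dots+i_k=i}T_x(\pi_x^{i_1}f_1,\dots,\pi_x^{i_k}f_k).$$
This is a local vertex containing $i$ derivatives.

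**Lemma 4.2.** *Let $i<i_*\le d$ and $\rho,r\le1$. Then $\|T^{(i)}\|_{r,b}\lesssim(\ell_\rho/\ell_r)^i\|T\|_{\rho,b+d}$. If $\rho\le r$, then also*
$$\Big\|T-\sum_{i<i_*}T^{(i)}\Big\|_{r,b}\lesssim(\ell_\rho/\ell_r)^{i_*}\|T\|_{\rho,b+d}.$$

*Proof.* Suppose that $\|f\|_{x,r,b}\le1$. The coefficients of $\pi^i_xf$ are $\lesssim\ell_r^{-i}$, so $\|\pi_x^if\|_{x,\rho,b+d}\lesssim(\ell_\rho/\ell_r)^i$. This gives the first bound.

Let $\rho\le r$ and $\tilde f=f-\sum_{i<i_*}\pi_x^if$. For $|x-y|\le\frac12$ and $|I|\le i_*$, Taylor's theorem gives
$$|X^I\tilde f(y)|\lesssim|x-y|^{i_*-|I|}\ell_r^{-i_*}\langle x,y\rangle_{\ell_r}^b.$$
In all other cases with $|I|\le d$ we use $|X^I\tilde f(y)|\lesssim\ell_r^{-\max(|I|,i_*)}\langle x,y\rangle^b_{\ell_r}$, noting that $\langle x,y\rangle_{\ell_\rho}^{-d}\lesssim\ell_\rho^{i_*}$ when $|x-y|>\frac12$. Altogether, $\|\tilde f\|_{x,\rho,b+d}\lesssim(\ell_\rho/\ell_r)^{i_*}$. The second bound follows by multilinearity. ∎

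*Proof of Proposition 2.1.* We define $U^{jk}$ for $1\le k\le k_j$ by induction, upwards in $j$ and, for fixed $j$, downwards in $k$. We set $U^{jk}=0$ for $k>k_j$. The source term
$$\Sigma_r^{jk}=\tfrac12\Delta_{K_r}U_r^{j,k+2}-\tfrac12\sum_{j_1+j_2=j}\ \sum_{k'+k''=k+2}\langle DU_r^{j_1k'},K_rDU_r^{j_2k''}\rangle$$
involves only vertices that are already defined. Let $\mathcal L\Sigma^{jk}=\sum_{0\le i<-\omega_{jk}}(\Sigma^{jk})^{(i)}$, which makes sense because $\omega_{jk}>-d$. We set
$$U_r^{jk}=\int_0^r(1-\mathcal L)\Sigma_\rho^{jk}\frac{d\rho}\rho-\int_r^1\mathcal L\Sigma_\rho^{jk}\frac{d\rho}\rho+\mathbf 1_{j=1}\lambda_k\int\phi^k.\tag{4.1}$$
This is the renormalisation condition mentioned in the introduction. Note that $\Sigma^{1n}=0$, so $U^{1n}_r=\frac\lambda n\int\phi^n$.

Write $\omega=\omega_{jk}$. We claim that
$$\|U_r^{jk}\|_{r,b}\lesssim\min(r^\omega,\ell_r^\omega)\qquad\text{for every }b.\tag{4.2}$$
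The exponents satisfy $\omega_{j,k+2}-2\delta=\omega$ and $\omega_{j_1k'}+\omega_{j_2k''}+2s=\omega$. Moreover $r^{2s}\ell_r^{-d}\lesssim\ell_r^{-2\delta}\lesssim r^{-2\delta}$ and $r^{2s}\lesssim\ell_r^{2s}$. By Lemma 4.1 and the induction hypothesis, $\Sigma_r^{jk}$ therefore satisfies (4.2).

If $\omega>0$, then $j\ge2$ and $\mathcal L=0$. Integration gives $\|U_r^{jk}\|_{r,b}\lesssim r^\omega\lesssim\ell_r^\omega$.

If $\omega<0$, let $i_*=\lceil-\omega\rceil$. Since $\omega$ is not an integer, Lemma 4.2 and (2.1) give
$$\|U_r^{jk}\|_{r,b}\lesssim\int_0^r\Big(\frac{\ell_\rho}{\ell_r}\Big)^{i_*}\ell_\rho^\omega\frac{d\rho}\rho+\sum_{i<i_*}\int_r^1\Big(\frac{\ell_\rho}{\ell_r}\Big)^i\ell_\rho^\omega\frac{d\rho}\rho+1\lesssim\ell_r^\omega\lesssim r^\omega.$$
This proves (4.2).

Since $r\partial_rU_r^{jk}=\Sigma_r^{jk}$, equation (2.6) holds with
$$H_r=\tfrac12\sum\langle DU_r^{j_1k'},K_rDU_r^{j_2k''}\rangle,$$
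where the sum runs over all terms with $j_1,j_2\le j_*<j_1+j_2$. These obey the required bound by Lemma 4.1 and (4.2). ∎

## 5 Bounds for the Classical Field Equation

*Proof of Proposition 2.3.* Write $\ell=\ell_\rho$, $\mathcal M=\mathcal M_\rho$ and $|||g|||=\|\mathcal Mg^2\|_p^{1/2}$.

Let $T$ have a rotation invariant kernel with $\int|T(x,y)|\,dy\le1$. Then $(Tg)^2\le|T|g^2$, and $|T|$ commutes with $\mathcal M$. Hence $|||Tg|||\le|||g|||$. Also, by Cauchy–Schwarz and Minkowski,
$$\Big\|\int\ell^{-d}\langle x,y\rangle_\ell^{-d-1}|g_1g_2|(y)\,dy\Big\|_p\lesssim|||g_1|||\;|||g_2|||.\tag{5.1}$$

*Decomposition of $A$.* Choose a smooth $\psi$ supported in $[\frac12,2]$ with $\sum_{i\in\mathbb Z}\psi(2^{-i}z)^2=1$ for $z>0$. Set
$$\Pi_i=\psi(2^{-i}\ell\sqrt{-\Delta}),\qquad B_i=A^{1/2}\Pi_i,\qquad a_i=(2^i/\ell)^{2s}(1+2^i\varepsilon/\ell)^{2\sigma}.$$
Note that $a_0\asymp\rho^{-2s}$. Since $m\lesssim1/\ell$, for $i\ge0$ the kernels of $a_i^{-1/2}B_i$ and $a_i^{1/2}A^{-1/2}\Pi_i$ satisfy (1.2) at the length $2^{-i}\ell$.

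For an integer $i_0$ to be chosen, let $A_{\rm lo}=A-\sum_{i\ge i_0}B_i^2$. If $\bar a\lesssim a_0$ denotes the eigenvalue of $A$ on constants, then
$$A_{\rm lo}=\bar a\Big(1-\sum_{i\ge0}\Pi_i^2\Big)+\sum_{i<0}(A-\bar a)\Pi_i^2+\sum_{0\le i<i_0}B_i^2.$$
The $i$-th term of the middle sum vanishes unless $2^{-i}\ell\lesssim R$. By (1.2), its kernel has $L^1$ norm $\lesssim4^{i\min(s,1)}a_0$. The kernel of $A_{\rm lo}$ thus has $L^1$ norm at most $C(i_0)a_0$.

For $\rho=1$, we also have $\|B_i^2g\|_{L^\infty}\lesssim4^{i(s+\sigma-N)}\|\Delta^Ng\|_{L^\infty}$. Summing over $i$ proves the last assertion of the proposition.

*A weight of bounded frequency.* Let $k$ be the kernel of $\psi_0(-\ell^2\Delta)$, where $\psi_0\in C_c^\infty$ is non-negative and equals $1$ on $[0,1]$. Fix $x$ and let $\zeta=\ell^dk(x,\cdot)^2$. By (1.2),
$$\zeta(y)+\ell|\nabla\zeta(y)|\lesssim\ell^{-d}\langle x,y\rangle_\ell^{-d-1}.$$
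Counting eigenvalues gives $k(x,x)\gtrsim\ell^{-d}$. Hence $\zeta\gtrsim\ell^{-d}$ on a ball around $x$ of radius comparable to $\ell$.

Moreover, $\zeta$ is a spherical polynomial of degree $O(R/\ell)$, so multiplication by $\zeta$ shifts frequencies by $O(1/\ell)$. If $i_0$ is large and $i\ge i_0$, it follows that
$$[B_i,\zeta]v=[B_i,\zeta]v_i,\qquad v_i=\sum_{|i'-i|\le2}\Pi_{i'}^2v=\sum_{|i'-i|\le2}(A^{-1/2}\Pi_{i'})B_{i'}v.$$
The commutator has kernel $B_i(y,z)(\zeta(z)-\zeta(y))$, and
$$|\zeta(z)-\zeta(y)|\lesssim\ell^{-d}\langle x,y\rangle_\ell^{-d-1}\,\frac{|y-z|}\ell\,\langle y,z\rangle_\ell^{d+1}.$$
Therefore
$$|[B_i,\zeta]v|(y)\lesssim2^{-i}a_i^{1/2}\,\ell^{-d}\langle x,y\rangle_\ell^{-d-1}\,(T_i|v_i|)(y),\tag{5.2}$$
where $T_i$ has a positive rotation invariant kernel of mass one.

*The energy estimate.* Integrating the hypothesis against $\zeta$ gives
$$2^{2-n}\lambda\int\zeta v^n+\sum_{i\ge i_0}\int\zeta(B_iv)^2\le\int\zeta v(F-A_{\rm lo}v)-\sum_{i\ge i_0}\int B_iv\,[B_i,\zeta]v.$$
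Let $\mathcal N=\|\mathcal Mv^n\|_p^{1/n}$ and $\mathcal E=\sup_{i\ge i_0}|||B_iv|||^2$. Both are finite. We have $|||v|||\le\mathcal N$ and $|||F|||\le\|F\|_{2p}$. For $i\ge i_0$ we also have
$$a_i^{1/2}|||v_i|||\lesssim\mathcal E^{1/2}+C(i_0)\,a_0^{1/2}\mathcal N,$$
where the last term accounts for the indices $i'\in\{i_0-2,i_0-1\}$.

We take the $L^p$ norm of the energy inequality and then the supremum over $x$. Every ball of radius $\ell$ is covered by a bounded number of the balls on which such a weight is $\gtrsim\ell^{-d}$. Using (5.1) and (5.2), we obtain
$$\mathcal N^n+\mathcal E\lesssim2^{-i_0}\mathcal E+C(i_0)\,\rho^{-2s}\mathcal N^2+\mathcal N\|F\|_{2p},$$
with an implicit constant independent of $i_0$. For a large fixed $i_0$, the first term on the right is absorbed by the left-hand side. Young's inequality then gives $\mathcal N\lesssim\rho^{-2s/(n-2)}+\|F\|_{2p}^{1/(n-1)}$. ∎

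## Appendix A Existence of the Cut-Off Measures

Here we prove Lemma 2.2. Throughout the appendix $\varepsilon,m,R,J$ are fixed, and constants may depend on them. Thus $r^{2s}\asymp\ell_r^{2s+2\sigma}$ for $r\le1$. We will use the bound $\ell_r^{d+|I|}\|X^If\|_{L^\infty}\lesssim|f|_r$ for $|I|\le d$, which follows from the definition of $|f|_r$.

*Proof of Lemma 2.2 for $d\ge3$.* We measure vertices by their norms as forms on $C^d$. For these norms $\mathcal L$ is bounded. By (1.2) and Sobolev embedding, both operations in Lemma 4.1 have norm $O(r^{2s}\ell_r^{-5d})$, which is $O(\ell_r^{5d})$ since $2\sigma\ge10d$. By induction, $U^{jk}_r=O(1)$ and $\Sigma_r^{jk}=O(\ell_r^{5d})$. Hence $U_r=V+O(\ell_r^{5d})$, where
$$V=\int P(\phi)-\sum_{j,k}\int_0^1\mathcal L\Sigma_\rho^{jk}\frac{d\rho}\rho.$$
Each counterterm is local and contains $i<d$ derivatives. It has degree $k<n$, because $\Sigma^{1n}=0$ and because $\omega_{jk}>0$ when $j\ge2$ and $k\ge n$.

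The Gaussian field takes values in $C^{nd}$, and $\phi_r\to\phi$ in that space with all moments. Let $\theta=i/(nd)<1/n$. By the Gagliardo–Nirenberg and Young inequalities, for every $\eta>0$ each counterterm is bounded by
$$C\|\phi\|_{L^n}^{k-\theta}\|\phi\|_{C^{nd}}^\theta\le\eta\|\phi\|_{L^n}^n+C_\eta(1+\|\phi\|_{C^{nd}}).$$
Fernique's theorem gives $e^{-V}\in L^p$ for all $p<\infty$.

After integration by parts, $|DV(\phi)f|$ is bounded by $\|f\|_{L^1}$ times a polynomial in $\|\phi\|_{C^{nd}}$, and likewise with $\phi_r$ in place of $\phi$. The error $D(U_r-V)(\phi_r)f$ has $L^2(\mathbb P_0)$ norm $O(\ell_r^{5d}\|f\|_{C^d})=O(\ell_r^{3d}|f|_r)$. The remaining claims follow. ∎

*Proof of Lemma 2.2 for $d\le2$.* Now $r^{2s}\asymp\ell_r^2$, so the two operations in Lemma 4.1 have norms $O(1)$ and $O(\ell_r^2)$. Covariance under the geodesic reflection at $x$ shows that $T^{(1)}=0$. Thus $\mathcal L\Sigma^{jk}$ is a multiple of $\int\phi^k$, and (4.1) takes the form
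$$U_r^{jk}=I_r^{jk}+c_r^{jk}\int\phi^k,$$
where $I_r^{jk}$ is the first integral in (4.1).

We claim that $c_r^{jk}=O(r^{-\eta})$ and $\|I_r^{jk}\|_{r,b}=O(\ell_r^2r^{-\eta})$ for all $\eta>0$ and all $b$. Indeed, by induction and Lemma 4.1,
$$\Sigma_r^{jk}=\tfrac12(k+2)(k+1)K_r(x,x)\,c_r^{j,k+2}\int\phi^k+O(\ell_r^2r^{-\eta}).$$
If $c_r^{j,k+2}\ne0$, then $\omega_{jk}<\omega_{j,k+2}<0$, so $\mathcal L$ fixes the first term. The claim now follows from (4.1).

The same formula shows that the polynomial $P_r(u)=\sum_{j,k}c_r^{jk}u^k$ satisfies, modulo constants,
$$r\partial_rP_r=\tfrac12K_r(x,x)P_r''+O(\ell_r).$$
Let $v_r=O(1+|\log r|)$ be the variance of $\phi_r(x)$ under $\mathbb P_0$, so that $r\partial_rv_r=-K_r(x,x)$. The polynomial $\hat P_r=e^{v_r\partial_u^2/2}P_r$ then satisfies $r\partial_r\hat P_r=O(\ell_r^{1/2})$ modulo constants. Its non-constant coefficients therefore converge as $r\to0$ to those of a polynomial $\hat P$ with leading term $\frac\lambda nu^n$. Since $P_r(\phi_r)={:}\hat P_r(\phi_r){:}$, we define
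$$V(\phi)=\int{:}\hat P(\phi){:}\,dx.$$

By (3.2), the covariance $A^{-1}$ is a finite mixture of free covariances with masses in a compact subset of $(0,\infty)$. It has at most a logarithmic singularity. The Wick powers therefore exist, and Nelson's estimate (see [Sim74, Chapter V]) gives $e^{-V}\in L^p$ for all $p<\infty$.

The martingale ${:}\phi_r^k{:}(f)$ converges to ${:}\phi^k{:}(f)$ in $L^2(\mathbb P_0)$. Since all powers of the covariance kernel are integrable, both have norm at most
$$C_a\|f\|_{L^a}\lesssim\ell_r^{-d(1-1/a)}|f|_r\qquad\text{for every }a>1.$$
Finally, $[\phi_r]_{r,p}=O(r^{-\eta})$ under $\mathbb P_0$ for each fixed $p$, so $DI^{jk}_r(\phi_r)f$ has $L^2(\mathbb P_0)$ norm $O(\ell_r|f|_r)$. Taking $a$ close to $1$ completes the proof. ∎
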